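\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\oBun}{\overline{\mathrm{Bun}}{}}
\newcommand{\tBun}{\widetilde{\mathrm{Bun}}{}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rp}{\mathrm{rp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
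\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{SS}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\title[Local triviality of Drinfeld compactifications]{Local triviality and the exact acyclicity locus of Drinfeld compactifications with a level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider either Drinfeld compactification of $\Bun_P$, for any parabolic subgroup $P$ of $G$, with an arbitrary level structure. We prove that its projection to the stack of $G$-bundles with level structure is \'etale locally a product at every point where no nonzero Higgs field annihilates the generic $P$-reduction. This holds in any characteristic, for any degree and defect, and for general stacks of quasi-maps. It implies that all twisted extension sheaves are universally locally acyclic at these points. In characteristic zero we prove the converse. For the Borel subgroup and an Iwahori structure, we determine in characteristic zero the exact locus of universal local acyclicity of the twisted $!$-extension from each Bruhat stratum.
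\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
We work over an algebraically closed field $\sk$. Fix a connected reductive group $G$ and a Borel subgroup $B=TN$. We write $W$ for the Weyl group, $\Lambda$ for the coweight lattice, $\Lambda^{pos}$ for the monoid spanned by the positive coroots, and $\check\Delta^-$ for the set of negative roots.

Let $X$ be a smooth connected projective curve of genus $g$ with canonical bundle $\omega$, and let $x\in X$. A prime, as in $\Bun_G'$, $\Bun_B'$ or $\oBun_B'$, indicates an Iwahori structure, that is, an additional $B$-reduction of the $G$-bundle at $x$. The relative position of the two reductions at $x$ divides $\Bun_B'$ into strata $\Bun_B^w$, $w\in W$. Their closures in the Drinfeld compactification $\oBun_B'$ are denoted by $\oBun_B^w$.

A sheaf is a constructible $\ell$-adic complex with $\ell\neq\operatorname{char}\sk$, or a holonomic complex of D-modules if $\operatorname{char}\sk=0$. Points are $\sk$-points. We write ULA for universally locally acyclic, and ULA at a point means ULA on a neighborhood of that point.

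\subsection{Work of \cite{Camp} and \cite{Y}}
Campbell \cite{Camp} resolved the singularities of $\oBun_B$ by stable maps. He deduced that the twisted intersection cohomology sheaf is ULA over $\Bun_G$ in a range of degrees and defects, as had been asserted in \cite{G}.

Yang \cite{Y} combined stable maps with Bott--Samelson varieties to treat the twisted $!$-extension $j^c_{!,w}$ of the constant sheaf on $\Bun_B^w$. The main theorem of \cite{Y} states that $j^c_{!,w}$ is ULA over $\Bun_G'$ on the open substack $\oBun^{w,\lambda}_{B,\leq\mu}$ of degree $\lambda$ and total defect at most $\mu$, provided that
\begin{equation}\label{cond}
\langle\check\alpha,\lambda+\mu'\rangle>2g-1\qquad\text{for all }\check\alpha\in\check\Delta^-\text{ and all }0\leq\mu'\leq\mu.
\end{equation}

\subsection{Content of this paper}
We replace \eqref{cond} by a condition on a single point. Let $\CQ$ be $\oBun_P$ or $\tBun_P$ with any level structure. A cotangent vector to the stack of $G$-bundles with level structure is a Higgs field. For $y\in\CQ$, let $\CH_y$ be the space of those Higgs fields which annihilate the generic $P$-reduction defined by $y$. We prove the following statements.

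\begin{enumerate}[label=(\alph*)]
\item In any characteristic, if $\CH_y=0$, then the projection from $\CQ$ to the stack of $G$-bundles with level structure is \'etale locally a product at $y$ (Theorem \ref{triv}). Consequently all twisted $!$-, $*$- and intermediate extension sheaves are ULA at $y$. The same holds for more general stacks of quasi-maps.
\item In characteristic zero the converse holds on the closure of the defect-free locus, for every parabolic subgroup and every level structure: if the twisted $!$-extensions from all relative position strata are ULA at $y$, then $\CH_y=0$.
\item In characteristic zero, for every $w\in W$, every twisting $c$ and every $y\in\oBun_B^w$,
\[
j^c_{!,w}\ \text{is ULA over }\Bun_G'\text{ at }y\quad\Longleftrightarrow\quad\CH_y=0.
\]
There is no assumption on the degree or the defect, and $y$ may have defect at $x$.
\end{enumerate}
These are the three parts of Theorem \ref{main}, which also treats local acyclicity after composing with a further map to a smooth base. Their geometric inputs occupy Sections \ref{s2}, \ref{s3} and \ref{s4} respectively.

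Section \ref{limits} shows that (b) fails in positive characteristic, and that the analogue of (c) can fail for $P\neq B$. We do not decide whether the implication $\Rightarrow$ in (c) holds in positive characteristic. For intermediate extensions we prove only (a).

\subsection{Relation with earlier work}
Unlike \cite{Camp} and \cite{Y}, we use no resolution of singularities. Our tool is regluing at an auxiliary point of $X$. Such generic Hecke modifications are used in \cite{FGV}, \cite{GN} and \cite{SW}, and Hecke correspondences underlie the proof of local acyclicity over $\Bun_M$ in \cite[Section 5]{BG1}. The passage from a family of local automorphisms to a product decomposition is classical in singularity theory, see \cite{E}.

Over $\BC$, F\ae rgeman and Kj\ae rsgaard \cite[Section 4]{FK} show that the singular support of the untwisted $!$-extension of the constant sheaf to $\tBun_P$ lies in the union of the conormal bundles of the defect strata. For that sheaf, without level structure, their estimate implies the acyclicity in (a). Statements (b) and (c) require lower bounds on singular supports.

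For these bounds we use a theorem of Massey \cite{M} and the description of the defect strata in \cite{BFGM}. Lemma \ref{fact} is a version of the factorization property of Zastava spaces, proved by deformation theory in the manner of \cite{BNS}. The induction in Section \ref{s4} is modeled on the construction of embeddings of Verma modules \cite{V}. It also uses the passage from parahoric torsors to bundles on a ramified cover, as in \cite{BS}.

\subsection{Application}
Corollary \ref{num} translates the criterion into degrees. It recovers the acyclicity theorems of \cite{Camp} and \cite{Y} and extends them to all level structures. For an Iwahori structure and a general $T$-bundle, it replaces the inequality ``$>2g-1$'' by ``$\geq g$'', imposed only on the degree of the saturation. In characteristic zero it also shows that \eqref{cond} is necessary for $j^c_{!,w}$ to be ULA on the whole of $\oBun^{w,\lambda}_{B,\leq\mu}$, whatever $w$ and $c$ are.

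\section{Local triviality}\label{s2}

In this section the characteristic of $\sk$ is arbitrary.

\subsection{Quasi-maps with a level structure}
Let $H\subset G$ be a smooth closed subgroup and $M$ a smooth affine algebraic group. Let $V$ be an affine $G\times M$-variety with a stable open subset $V^\circ$ which is a $G$-equivariant $M$-torsor over $G/H$. Thus $[V/G\times M]$ contains $\pt/H$ as an open substack.

\begin{definition}
An $S$-point of $\CQ_V$ is a map $X\times S\to[V/G\times M]$ for which the preimage of $V\smallsetminus V^\circ$ is finite over $S$. This preimage is the \emph{defect subscheme}.
\end{definition}

The stack $\CQ_V$ is algebraic and locally of finite type, and it contains $\Bun_H$ as an open substack. It is representable over $\Bun_G$, since an automorphism which is trivial on the $G$-bundle is trivial away from the defect, hence everywhere.

\begin{rem}
Let $P$ be a parabolic subgroup, and let $P'$ be its unipotent radical, resp.\ $[P,P]$. Take for $V$ the affine closure of $G/P'$, and put $M=P/P'$ and $H=P$. Then $\CQ_V$ is $\tBun_P$, resp.\ $\oBun_P$. We call these the \emph{Drinfeld cases}. In these cases the generic $P$-reduction of a point $y$ extends to $X$ and defines a point $y^{\sat}$ without defect, the \emph{saturation} of $y$.
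\end{rem}

Let $D\geq0$ be a divisor on $X$, let $G_D$ be the algebraic group of maps $D\to G$, and let $J\subset G_D$ be a smooth closed subgroup.

\begin{definition}
Put $\Bun_{G,J}=\Bun_G\times_{\pt/G_D}\pt/J$, and
\[
j\colon\ \CQ^\circ=\Bun_H\underset{\Bun_G}{\times}\Bun_{G,J}\ \hookrightarrow\ \CQ=\CQ_V\underset{\Bun_G}{\times}\Bun_{G,J}.
\]
Restriction to $D$ defines the \emph{relative position} map $\rp\colon\CQ^\circ\to J\backslash G_D/H_D$.
\end{definition}

The stacks $\Bun_{G,J}$ and $\CQ^\circ$ are smooth, and so is the map $\rp$. For $P=B$, $D=x$ and $J=B$ we get $\CQ=\oBun_B'$.

\subsection{Higgs fields}
The cotangent space of $\Bun_{G,J}$ at a point with underlying bundle $\sP_G$ consists of the sections $\varphi\in H^0(X,\fg^*_{\sP_G}\otimes\omega(D))$ which annihilate $\Lie J$ under the residue pairing along $D$.

\begin{definition}
For $y\in\CQ$, let $\CH_y$ be the space of those cotangent vectors $\varphi$ at the image of $y$ which vanish, at the generic point of $X$, on the subalgebra $\fh_y\subset\fg_{\sP_G}$ given by the generic $H$-reduction.
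\end{definition}

In the Drinfeld cases $\CH_y$ depends only on $y^{\sat}$. If $\sP_P$ is the $P$-bundle of $y^{\sat}$, Serre duality gives
\begin{equation}\label{serre}
\CH_y\subset H^1\bigl(X,(\fg/\fp)_{\sP_P}(-D)\bigr)^*.
\end{equation}

From now on we fix a smooth map $Z\to\Bun_{G,J}$ from a scheme, and a map $f$ from $Z$ to a smooth scheme $S$. They give
\begin{equation}\label{test}
Y:=\CQ\underset{\Bun_{G,J}}{\times}Z\xrightarrow{\ p\ }Z\xrightarrow{\ f\ }S.
\end{equation}
A superscript $\circ$ always denotes the locus without defect. For $y\in Y$ we regard $\CH_y$ as a subspace of $T^*_{p(y)}Z$.

\begin{definition}
A point $y\in Y$ is \emph{unobstructed over $S$} if $f^*\xi\notin\CH_y$ for every nonzero $\xi\in T^*_{f(p(y))}S$. For $f=\mathrm{id}_Z$ this means $\CH_y=0$.
\end{definition}

\subsection{Modification lemma}

\begin{lem}\label{flow}
For every $y\in Y$ there are a finite-dimensional vector space $A$, an \'etale neighborhood $U$ of $(0,y)$ in $A\times Y$ with projection $\pr\colon U\to Y$, and a map $a\colon U\to Y$, with the following properties.
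\begin{enumerate}[label={\upshape(\arabic*)}]
\item $a=\pr$ on the fiber of $U$ over $0\in A$.
\item $a^{-1}(Y^\circ)=\pr^{-1}(Y^\circ)$, and on this open subset $\rp\circ a\simeq\rp\circ\pr$.
\item At a point of $U$ over $(0,y')$, the annihilator of the image of $d(p\circ a)\colon A\to T_{p(y')}Z$ contains $\CH_{y'}$. At the base point it equals $\CH_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z\in X\smallsetminus D$ outside the defect of $y$, and a rational function $t$ which is a uniformizer at $z$. The identity component of $H$ is a rational variety. So there are a polynomial $\delta$ on $\fh$ with $\delta(0)=1$ and a map $\iota\colon\{\delta\neq0\}\to H$ with $\iota(0)=1$ and $d\iota_0=\mathrm{id}$. For $m\geq 1$ put
\[
A_0=\bigoplus_{i=1}^m t^{-i}\fh,\qquad h=\iota(\alpha(t)),\qquad\gamma=t^r\delta(\alpha(t)),
\]
where $\alpha$ ranges over $A_0$ and $r>m\deg\delta$. Then $\gamma$ is a monic polynomial in $t$, and $h$ is regular where $\gamma\neq0$. For $\alpha=0$ we have $\gamma=t^r$ and $h=1$.

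Let $R$ be the henselian local ring of $A_0\times Y$ at $(0,y)$. The projection to $Y$ gives a quasi-map on $X_R$. Near the point $z$ of the closed fiber, the divisor $\{\gamma=0\}$ is quasi-finite over $R$. Its local component $\Gamma$ at this point is therefore finite over $R$, closed in $X_R$ and strictly henselian. It is disjoint from $D$ and from the defect subscheme, because its closed point is. As $H$ is smooth, the $H$-bundle is trivial on the formal completion of $X_R$ along $\Gamma$.

Choose a trivialization, and reglue the $H$-bundle along $\Gamma$ by $h$, using formal gluing. On $X_R\smallsetminus\Gamma$ keep the quasi-map and the level structure unchanged. We obtain $a_0\colon\Spec R\to\CQ$. It agrees with the original family over $\alpha=0$. It has the same defect subscheme and the same restriction to $D$ as the original family.

The derivative of $a_0$ at $(0,y')$ along $A_0$ is a first order deformation of the $H$-bundle near $z$, trivialized away from $z$. It is thus given by some $\xi\in\fh(\!(t)\!)/\fh[\![t]\!]$, and it pairs with a Higgs field $\varphi$ to $\pm\Res_z\langle\varphi,\xi\rangle$. This is zero for $\varphi\in\CH_{y'}$. At the base point, the direction $\xi\in A_0$ gives $\xi$ itself. So $\varphi$ annihilates all these directions exactly when $\varphi|_{\fh_y}$ vanishes to order at least $m$ at $z$. The cotangent space is finite-dimensional, so for $m\gg0$ this is equivalent to $\varphi\in\CH_y$.

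It remains to lift $a_0$ to $Y$. The space $\Spec R\times_{a_0,\CQ}Y$ is smooth over $\Spec R$, say of relative dimension $e$, and has a tautological section over $\{\alpha=0\}$. At the closed point of this section, choose relative \'etale coordinates which vanish on the section. They identify the henselization of this space with that of $A_0\times\BA^e\times Y$ at $(0,0,y)$. Put $A=A_0\times\BA^e$, let $a$ be the projection to the second factor of the fiber product, and spread out to an \'etale neighborhood.

Properties (1) and (2) hold by construction. The slice $A\times\{y'\}$ is \'etale locally $A_0\times_{\Bun_{G,J}}Z$. Hence the image of $A$ in $T_{p(y')}Z$ is the full preimage of the image of $A_0$ in the tangent space of $\Bun_{G,J}$. This gives (3).
\end{proof}

\begin{rem}\label{asmooth}
The map $U\to A\times Y$ with components the projection and $a$ is a map of flat $A$-spaces, and by (1) it is \'etale on the fiber over $0$. By the fiberwise criterion it is \'etale at $(0,y)$. So $a$ is smooth at $(0,y)$, of relative dimension $\dim A$. This remains true if $A$ is replaced by a linear subspace.
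\end{rem}

\subsection{Product decomposition}

\begin{thm}\label{triv}
The points of $Y$ which are unobstructed over $S$ form an open subset. Let $y$ be such a point, $o\in S$ its image, and $Y_o$ the scheme-theoretic fiber over $o$. Then $(Y,y)$ and $(S\times Y_o,(o,y))$ have a common \'etale neighborhood over $S$. In this neighborhood the preimages of $Y^\circ$ and $S\times Y_o^\circ$ coincide, and the two relative position maps on this preimage are isomorphic.
\end{thm}

\begin{proof}
Put $q=f\circ p$ and apply Lemma \ref{flow} at $y$. By (3), $d(q\circ a)\colon A\to T_oS$ is surjective. Surjectivity persists at nearby points $(0,y')$, so by (3) these $y'$ are unobstructed. This proves openness.

Replace $A$ by a subspace mapping isomorphically onto $T_oS$. Let $\sigma\colon A\to T_yY$ be the derivative of $a$ along $A$, so that $dq\circ\sigma$ is bijective. By Remark \ref{asmooth},
\[
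(a,\ q\circ\pr)\colon U\longrightarrow Y\times S
\]
is, near the base point, a map between smooth $Y$-spaces. By (1), the relative tangent space of $a$ consists of the vectors $(\alpha,-\sigma(\alpha))$, and such a vector is sent to $-dq(\sigma(\alpha))\in T_oS$. So the map is \'etale at the base point. Restricting it over $Y\times\{o\}$, we see that $a\colon U_o\to Y$ is \'etale at the base point, where $U_o=\pr^{-1}(Y_o)$.

On the other hand,
\[
(q\circ a,\ \pr)\colon U_o\longrightarrow S\times Y_o
\]
is a map between smooth $Y_o$-spaces with relative derivative $dq\circ\sigma$. It is therefore also \'etale at the base point. After shrinking, $U_o$ is the required neighborhood, with structure map $q\circ a$ to $S$. The last assertion follows from (2).
\end{proof}

\section{Singular support along the defect strata}\label{s3}

In Sections \ref{s3} and \ref{s4} we take $\sk=\BC$ and use constructible complexes of $\BC$-vector spaces in the classical topology. We consider only the Drinfeld cases, and we assume that $[G,G]$ is simply connected. The last assumption is removed in Section \ref{s5}.

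\subsection{Relative singular support}\label{rss}
Let $\CF$ be a constructible complex on a complex manifold, with a Whitney stratification adapted to it. The singular support $\Sing(\CF)$ is the union of the closures of the conormal bundles of those strata whose normal Morse group is nonzero. We use the following result \cite[Theorem 3.4 and Section 4]{M}: if $b$ is a holomorphic function with $b(y)=0$, then $db_y\in\Sing(\CF)$ if and only if $y$ lies in the closed support of the vanishing cycles $\Phi_b\CF$.

\begin{definition}
Let $p\colon Y\to Z$ be any map to a smooth variety, and $\CF$ a sheaf on $Y$. Embed $Y$ locally in $Z\times\BA^r$, and put
\[
R_y(\CF)=\{\varphi\in T^*_{p(y)}Z:\ (\varphi,0)\in\Sing(\CF)_y\}.
\]
\end{definition}

If $b$ is a function on $Z$ which vanishes at $p(y)$ and has differential $\varphi$ there, then
\begin{equation}\label{massey}
\varphi\in R_y(\CF)\iff y\in\supp\Phi_{b\circ p}\CF.
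\end{equation}
In particular $R_y(\CF)$ does not depend on the embedding. It has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item The sets $R_y(\CF)$ form a closed subset of $Y\times_ZT^*Z$, which is unchanged by Verdier duality. They are compatible with smooth base change in $Z$, so they make sense for representable maps to smooth stacks.
\item If $f\colon Z\to S$ is a map to a smooth variety and $\CF$ is ULA over $S$ at $y$, then $f^*\xi\notin R_y(\CF)$ for every nonzero covector $\xi$ at $f(p(y))$.
\item For perverse $\CF$, the set $R_y(\CF)$ depends only on the Euler characteristics of the stalks of $\CF$, and it contains $R_y(\CF')$ for each subquotient $\CF'$.
\item Let $\rho\colon Y\to Y'$ be a proper map lying over a map $\pi\colon Z\to Z'$ of smooth varieties. If $y$ is the only point of $\supp\CF$ in $\rho^{-1}(\rho(y))$, then $\psi\in R_{\rho(y)}(\rho_*\CF)$ if and only if $\pi^*\psi\in R_y(\CF)$.
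\end{enumerate}
Property (R1) comes from the corresponding properties of $\Sing$. For (R2), apply \eqref{massey} to the composite of $f$ with a smooth function whose differential is $\xi$. Property (R3) holds because the characteristic cycle of a perverse sheaf is effective, additive, determined by the stalkwise Euler characteristic, and has support $\Sing$. For (R4), use \eqref{massey}: vanishing cycles commute with $\rho_*$, and $\rho$ is finite on $\supp\CF$ over a neighborhood of $\rho(y)$.

\subsection{Stratification by defect}\label{strata}
We recall some facts from \cite[Sections 1--3]{BFGM}. Let $L$ be the Levi quotient of $P$. The stack $\Bun_P$ is dense in $\CQ_V$. The defect of a point is a divisor $\sum\theta_kz_k$, where each $\theta_k$ is a sum of simple coroots $\alpha_i$ not belonging to $L$. The locus of total defect at most $\theta$ is open.

The locus of total defect exactly $\theta$ is locally closed. Saturation makes it a fibration over $\Bun_P$, with fiber $F^\theta$. For $\oBun_P$, the fiber $F^\theta$ is the space $X^\theta$ of divisors of degree $\theta$ as above. For $\tBun_P$, it is a space of modifications of the $L$-bundle. It maps to $X^\theta$, and its reduced fiber over $\sum\theta_kz_k$ is the product of Schubert varieties $\prod_k\overline{\Gr}{}_L^{\flat(\theta_k)}$. Here $\flat(\theta)=w_0^L(\theta)$ is $L$-dominant and additive in $\theta$.

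\begin{definition}
A point has \emph{simple defect} if its defect is $\sum_{k=1}^n\alpha_{i_k}z_k$ with distinct $z_k\notin D$ and, in the case of $\tBun_P$, the modification at each $z_k$ lies in the open orbit $\Gr_L^{\flat(\alpha_{i_k})}$.
\end{definition}

At such a point the reduced locus of total defect $\theta=\sum\alpha_{i_k}$ is smooth. Points with simple defect are dense in $F^\theta$. This is clear for $\oBun_P$. For $\tBun_P$, the variety of chains of $n$ modifications, of types at most $\flat(\alpha_{i_1}),\dots,\flat(\alpha_{i_n})$ and at arbitrary points, is irreducible. It maps onto $F^\theta$ because $\flat$ is additive.

\subsection{Factorization lemma}
Let $\mathsf Y\to\CQ_V$ be a smooth map from a scheme, and let $y\in\mathsf Y$ have simple defect at $z_1,\dots,z_n$, of total degree $\theta$. Let $\Sigma\subset\mathsf Y$ be the reduced locus of total defect $\theta$. Let $y_k$ be the point of $\CQ_V$ with the same saturation as $y$ which keeps only the defect at $z_k$. Choose a small smooth chart $(\mathsf Y_k,y_k)$ of $\CQ_V$. By Section \ref{strata}, the reduced boundary $\Sigma_k=\mathsf Y_k\smallsetminus\mathsf Y_k^\circ$ is smooth.

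\begin{lem}\label{fact}
After multiplication by affine spaces, the analytic germs $(\mathsf Y,y)$ and $\prod_k(\mathsf Y_k,y_k)$ are isomorphic, in such a way that $\mathsf Y^\circ$ corresponds to $\prod\mathsf Y_k^\circ$ and $\Sigma$ to $\prod\Sigma_k$.
\end{lem}

\begin{proof}
We may assume $n>0$. Let $\Def_k$ be the groupoid of deformations, over Artin local rings, of the map $\Spec\widehat{\CO}_{X,z_k}\to[V/G\times M]$ given by $y$.

The restriction map from the completion of $\mathsf Y$ at $y$ to $\prod\Def_k$ is formally smooth. Indeed, suppose that we are given a global deformation, and lifts of its restrictions to the discs along a square-zero extension. The $P$-bundle on the affine curve $X\smallsetminus\{z_1,\dots,z_n\}$ lifts. On each punctured disc, any two lifts of a given $P$-bundle are isomorphic as lifts. Formal gluing produces a global lift.

For the same reason, the completion of $\mathsf Y_k$ is formally smooth over $\Def_k$. So the completions of $\mathsf Y$ and $\prod\mathsf Y_k$ are two versal formal objects of $\prod\Def_k$. Every versal formal object is obtained from the minimal one by adjoining power series variables \cite[Tag 06T5]{St}. Hence the two completions become isomorphic over $\prod\Def_k$ after adjoining variables.

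Over the henselization of $\mathsf Y$ at $y$, the defect subscheme splits into $n$ finite pieces $\Gamma_k$. Let $\partial_k$ be the closed subscheme of the base defined by the zeroth Fitting ideal of $\CO_{\Gamma_k}$. Fitting ideals commute with base change, so the completion of $\partial_k$ depends only on the map to $\Def_k$. Our formal isomorphism therefore matches $\partial_k$ with the pullback of the analogous subscheme of $\mathsf Y_k$, whose support is $\Sigma_k$. By Artin approximation \cite{A}, there is an isomorphism of analytic germs with the same property.

Finally, $\mathsf Y^\circ$ is the complement of $\bigcup\partial_k$. Near $y$ the total defect is at most $\theta$, and it equals $\theta$ exactly when there is a defect point near each $z_k$. So $\Sigma=\bigcap\partial_k$ as sets.
\end{proof}

Let $c$ be a rank one local system on $\BC^\times$.

\begin{lem}\label{conormal}
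Let $\epsilon$ be an invertible function on $\mathsf Y^\circ$. For any local embedding of $\mathsf Y$ in a manifold, $\Sing(j_!\epsilon^*c)$ contains the conormal space of $\Sigma$ at $y$.
\end{lem}

\begin{proof}
For $n=0$ the sheaf is a nonzero local system on $\mathsf Y=\Sigma$ near $y$. For $n>0$ we may assume $\mathsf Y=\prod\mathsf Y_k$ by Lemma \ref{fact}, where the $\mathsf Y_k$ are now small analytic neighborhoods and the $\Sigma_k$ are connected.

Since $\mathsf Y_k^\circ$ is smooth and dense, it has a connected component $U_k$ whose closure contains $\Sigma_k$. A rank one local system on a product of connected manifolds is the exterior product of its restrictions to slices. So $j_!\epsilon^*c$ has a direct summand $\boxtimes_k\,j_!\epsilon_k^*c$, with $\epsilon_k$ an invertible holomorphic function on $U_k$. The singular support of an exterior product of constructible complexes is the product of the singular supports. It thus suffices to show that the normal Morse group of $j_!\epsilon_k^*c$ at a general point of $\Sigma_k$ is nonzero.

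The stalk at that point is zero. So up to a shift this group is $H^*(\mathbb L,\epsilon_k^*c)$, where $\mathbb L\subset U_k$ is the complex link, which is nonempty. If $\Sigma_k$ has codimension one in $\overline{U_k}$, then $\mathbb L$ is finite. Otherwise $\epsilon_k$ extends to an invertible function on the normalization of $\overline{U_k}$, so $\epsilon_k^*c$ is trivial on $\mathbb L$. In both cases $H^0\neq0$.
\end{proof}

\subsection{The stratum of the saturation}
We return to the notation \eqref{test}. For a $J\times P_D$-orbit $\bO\subset G_D$, put $\CQ^{\bO}=\rp^{-1}(\bO)\subset\CQ^\circ$, and let $j_{\bO}\colon Y^{\bO}\to Y$ be the corresponding locally closed embedding.

\begin{prop}\label{own}
Let $y\in Y$, and let $\bO$ be the relative position of $y^{\sat}$. Let $\epsilon$ be an invertible function on the intersection of $Y^\circ$ with a neighborhood of $y$. Then $\CH_y\subset R_y(j_{\bO!}\epsilon^*c)$.
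\end{prop}

\begin{proof}
As $y$ moves in $F^\theta$, the point $p(y)$, the orbit $\bO$ and the space $\CH_y$ do not change. By (R1) and Section \ref{strata}, we may assume that $y$ has simple defect.

Then $\rp$ extends to a neighborhood of $y$. The preimage $\mathsf Y$ of $\bO$ is closed in $Y$ near $y$, and it contains the support of our sheaf there. It is smooth over $\CQ_V$, since $J\backslash\bO$ is smooth. By Lemma \ref{conormal} it suffices to show that each $\varphi\in\CH_y$ pulls back to zero on $T_y\Sigma$.

By saturation, the map $\Sigma\to\Bun_{G,J}$ factors through $\CQ^{\bO}$. In characteristic zero the stabilizer $J'\subset P_D$ of a point of $J\backslash\bO$ is smooth, and $\CQ^{\bO}=\Bun_P\times_{\pt/P_D}\pt/J'$. The cotangent space of $\CQ^{\bO}$ is thus a subspace of $H^0(X,\fp^*_{\sP_P}\otimes\omega(D))$. The pullback of $\varphi$ to it is the restriction of $\varphi$ to $\fp_{\sP_P}$, which is zero.
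\end{proof}

\section{Singular support on $\oBun_B^w$}\label{s4}

Now let $\CQ=\oBun_B'$. Proposition \ref{own} treats the points of $\oBun_B^w$ whose saturation lies in $\Bun_B^w$. We reduce all other points to these, using the affine Weyl group at $x$.

\subsection{Relative position at $x$}
Let $\CY$ be the ind-stack defined like $\oBun_B'$, except that the Pl\"ucker maps may have poles at $x$. We fix the degree of the $T$-bundle throughout this section. The defect at $x$ is now an arbitrary element of $\Lambda$. For $\eta\in\Lambda$, let $\CY_{\geq\eta}$ be the closed substack where it is at least $\eta$. Twisting the $T$-bundle by $\eta\cdot x$ identifies $\CY_{\geq\eta}$ with a component of $\oBun_B'$, over $\Bun_G'$.

Let $t$ be a rational function which is a uniformizer at $x$, and let $I\subset G[\![t]\!]$ be the Iwahori subgroup. Restricting $y\in\CY$ to the formal disc at $x$ gives an element
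\[
\inv(y)\in I\backslash G(\!(t)\!)/T[\![t]\!]N(\!(t)\!)=\widetilde W:=W\ltimes\Lambda .
\]
We have $\inv(y)=vt^\eta$, where $y^{\sat}\in\Bun_B^v$ and $\eta$ is the defect at $x$.

\begin{definition}
The \emph{leaf} $\mathcal L_y$ is the locus of points which have the same invariant as $y$ and the same defect away from $x$. For $u\in\widetilde W$, let $\CY^u$ be the leaf with invariant $u$ and no defect away from $x$. Let $\Delta_u$ be the $!$-extension to $\CY$ of the constant sheaf on $\CY^u$, shifted by $\dim\CY^u$.
\end{definition}

Saturation identifies each leaf with a connected component of some $\Bun_B^v$. So leaves are smooth and irreducible. For $u=wt^\eta$, the pair $\CY^u\subset\CY_{\geq\eta}$ is a component of the pair $\Bun_B^w\subset\oBun_B'$.

\begin{lem}\label{leaf}
If $y\in\overline{\CY^u}$, then $\mathcal L_y\subset\overline{\CY^u}$.
\end{lem}

\begin{proof}
Write $u=wt^\eta$, work in $\CY_{\geq\eta}$, and apply Lemma \ref{flow} on a chart. Near the base point the maps $a$ and $\pr$ are smooth, and the preimages of $\Bun_B^w$ under them agree. So the preimages of its closure agree. Hence the family $a(\cdot,y)$ lies in $\overline{\CY^u}$.

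This family has constant defect, and its saturation is obtained by regluing $y^{\sat}\in\Bun_B^v$ at $z$. It is therefore a family in $\mathcal L_y$. A cotangent vector to $\Bun_B^v$ is a section of $\fb^*_{\sP_B}\otimes\omega(x)$. It annihilates the derivative of the family only if it vanishes to order $m$ at $z$. So for $m\gg0$ the family is smooth over $\mathcal L_y$ at $0$. Thus $\overline{\CY^u}$ contains a nonempty open subset of the irreducible stack $\mathcal L_y$.
\end{proof}

\subsection{Projective line fibrations}
We regard the affine root $\check\alpha+n$, with root space $t^n\fg_{\check\alpha}$, as an affine function on $\Lambda_{\mathbb R}$ with gradient $\check\alpha$. The element $t^\eta$ acts on $\Lambda_{\mathbb R}$ by translation by $-\eta$.

Let $s$ be a simple reflection of the affine Weyl group. Let $\beta_s$ be its affine root, $\bar\beta_s$ the gradient of $\beta_s$, and $\mathbf P_s\supset I$ the corresponding parahoric subgroup. Then $\Bun_G'$ is a $\BP^1$-fibration over the smooth stack $\Bun_{G,s}$ of bundles with parahoric structure $\mathbf P_s$ at $x$. Pl\"ucker maps with poles at $x$ involve the $G$-bundle only on $X\smallsetminus x$. So $\CY$ is the base change of an ind-stack $\CY_s$ over $\Bun_{G,s}$. We write $\pi_s$ for both fibrations $\Bun_G'\to\Bun_{G,s}$ and $\CY\to\CY_s$.

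For $u=wt^\eta$, write $su\prec u$ if $\bar\beta_s\in w(\check\Delta^-)$. Exactly one of $su\prec u$ and $u\prec su$ holds.

\begin{lem}\label{fiber}
For each fiber of $\pi_s\colon\CY\to\CY_s$ there is $u\in\widetilde W$ with $su\prec u$ such that one point $y'$ of the fiber has invariant $su$ and all the others have invariant $u$. We call $y'$ the \emph{special point}. For any other point $y$ of the fiber:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\dim\mathcal L_y=\dim\mathcal L_{y'}+1$;
\item every $\varphi\in\CH_y$ is the pullback of a covector $\psi$ on $\Bun_{G,s}$, and the pullback of $\psi$ at $y'$ lies in $\CH_{y'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent some point of the fiber by $u'\in\widetilde W$. The other points are represented by the elements of $sU_{\beta_s}u'$, where $U_{\beta_s}$ is the root subgroup. In particular $su'$ also occurs as an invariant, so we may choose the first point with $u'\prec su'$. Then $u'^{-1}U_{\beta_s}u'\subset N(\!(t)\!)$, so all the other points have invariant $u=su'$.

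The set $\mathcal L_y\sqcup\mathcal L_{y'}$ is a union of fibers. Each of them meets $\mathcal L_{y'}$ in a point and $\mathcal L_y$ in an affine line. This gives (1).

For (2), represent $y$ by $u$. Under the residue pairing at $x$, the field $\varphi$ annihilates $\Lie I$ and $\mathrm{Ad}_u\,\fb(\!(t)\!)$. The latter contains the root space of $-\beta_s$, because $su\prec u$. So $\varphi$ annihilates $\Lie\mathbf P_s$ and comes from a covector $\psi$. The points $y$ and $y'$ agree on $X\smallsetminus x$, so $\psi$ also annihilates the generic reduction of $y'$.
\end{proof}

\subsection{An exact sequence}
We use the fact that, for any smooth projective curve, the open embedding $\Bun_B\to\oBun_B$ is affine (\cite[Section 3.3]{FGV}, \cite[Section 4]{BG2}). Bruhat cells are affine, so $\Bun_B^w\to\oBun_B'$ is affine as well. Hence each $\Delta_u$ is perverse.

\begin{lem}\label{affine}
The set $\pi_s(\CY^u)$ is locally closed in $\CY_s$, and its embedding is affine.
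\end{lem}

\begin{proof}
Choose a general rational point $\vartheta$ on the wall of the fundamental alcove fixed by $s$. Its stabilizer in $\widetilde W$ is $\{1,s\}$. Choose $e\geq1$ with $e\vartheta\in\Lambda$. Let $\widetilde X\to X$ be the smooth projective cover obtained by adjoining $\tau=t^{1/e}$, and let $\tilde x$ be its only point over $x$.

Conjugation by $\tau^{e\vartheta}$ maps $\mathbf P_s$ into $G[\![\tau]\!]$. So the pullback of a parahoric bundle to $\widetilde X\smallsetminus\tilde x$ extends canonically to a $G$-bundle on $\widetilde X$. Pulling back the $T$-bundle and the Pl\"ucker maps too, we get a map from $\CY_s$ to the Drinfeld compactification of $\Bun_B(\widetilde X)$ with poles at $\tilde x$.

Under this map the defect away from $x$ is pulled back. A point with invariant $u'=vt^\eta$ goes to a point represented by
\[
\tau^{e\vartheta}vt^\eta=v\,\tau^{e(v^{-1}\vartheta+\eta)},
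\]
whose defect at $\tilde x$ is $e\cdot u'^{-1}(\vartheta)$. This equals $e\cdot u^{-1}(\vartheta)$ if and only if $u'\in\{u,su\}$. So $\pi_s(\CY^u)$ is the preimage of the locus whose defect divisor is exactly $e\,u^{-1}(\vartheta)\cdot\tilde x$. That locus is a copy of $\Bun_B(\widetilde X)$ inside a closed copy of $\oBun_B(\widetilde X)$. The lemma follows by base change.
\end{proof}

\begin{lem}\label{ses}
If $su\prec u$, there is an exact sequence of perverse sheaves
\[
0\longrightarrow\Delta_{su}\longrightarrow\Delta_u\longrightarrow\pi_s^*\pi_{s*}\Delta_{su}[1]\longrightarrow0.
\]
\end{lem}

\begin{proof}
By Lemma \ref{fiber}, $\pi_s^{-1}\pi_s(\CY^u)=\CY^u\sqcup\CY^{su}$ and $\dim\CY^u=\dim\CY^{su}+1$. By Lemma \ref{leaf}, the closure of $\CY^{su}$ cannot meet the larger leaf $\CY^u$, so $\CY^{su}$ is closed in this union.

The map $\CY^{su}\to\pi_s(\CY^u)$ is then proper and representable, with one point in each fiber. So it is a finite universal homeomorphism. Hence $\pi_{s*}\Delta_{su}$ is the $!$-extension of a shifted constant sheaf on $\pi_s(\CY^u)$ which is perverse there. By Lemma \ref{affine}, $\pi_{s*}\Delta_{su}$ is perverse.

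The open-closed decomposition of $\CY^u\sqcup\CY^{su}$ gives a distinguished triangle with the three displayed terms. All three are perverse, so it is an exact sequence.
\end{proof}

\subsection{Reduction to the stratum of the saturation}

\begin{prop}\label{all}
For all $u\in\widetilde W$ and $y\in\overline{\CY^u}$, we have $\CH_y\subset R_y(\Delta_u)$.
\end{prop}

\begin{proof}
Call a pair $(u,y)$ with $y\in\overline{\CY^u}$ \emph{bad} if the inclusion fails. By Lemma \ref{leaf}, the integer $d(u,y)=\dim\CY^u-\dim\mathcal L_y$ is nonnegative. Suppose that bad pairs exist, and take one with $d$ minimal.

\emph{Step 1.} Let $su\prec u$, and let $y'$ be the special point of the $\pi_s$-fiber through $y$. We claim that $y\neq y'$, and that $(su,y')$ is a bad pair with the same value of $d$.

If $y\in\overline{\CY^{su}}$, then $d(su,y)=d(u,y)-1$. Minimality, Lemma \ref{ses} and (R3) give $\CH_y\subset R_y(\Delta_{su})\subset R_y(\Delta_u)$, a contradiction. So $y\notin\overline{\CY^{su}}$.

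The closed set $\pi_s^{-1}\pi_s(\overline{\CY^{su}})$ contains $\CY^u$, so the fiber through $y$ meets $\overline{\CY^{su}}$. If it did so at a non-special point, Lemma \ref{leaf} would put the whole fiber in $\overline{\CY^{su}}$. So the intersection is $\{y'\}$, and $y\neq y'$. By Lemma \ref{fiber}(1), $d(su,y')=d(u,y)$.

Suppose that $(su,y')$ is not bad. Let $\varphi\in\CH_y$, and take $\psi$ as in Lemma \ref{fiber}(2). The pullback of $\psi$ at $y'$ lies in $\CH_{y'}\subset R_{y'}(\Delta_{su})$. By (R4), $\psi\in R_{\pi_s(y)}(\pi_{s*}\Delta_{su})$. By (R1), (R3) and Lemma \ref{ses}, $\varphi\in R_y(\Delta_u)$. This contradicts the badness of $(u,y)$ and proves the claim.

\emph{Step 2.} In Step 1 we have $\inv(y')=s\inv(y)\prec\inv(y)$. We can therefore iterate. Every sequence of simple reflections $s_1,\dots,s_n$ which is decreasing for $u$, in the sense that
\[
u\succ s_1u\succ s_2s_1u\succ\dots\succ s_n\cdots s_1u,
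\]
is also decreasing for $\inv(y)$.

Write $u=wt^\eta$ and $\inv(y)=vt^{\eta'}$. The sequence is decreasing for $u$ if and only if the gradients of the affine roots $b_k=s_1\cdots s_{k-1}(\beta_{s_k})$ all lie in $w(\check\Delta^-)$. Let $C$ be the fundamental alcove. Choose a reduced word $s_1\cdots s_n$ such that $C'=s_1\cdots s_n(C)$ lies deep inside the $w$-translate of the dominant chamber. The $b_k$ are then the affine roots which are positive on $C$ and negative on $C'$. Their gradients form exactly the set $w(\check\Delta^-)$.

So this sequence is decreasing for $u$, and hence for $\inv(y)$. This means $w(\check\Delta^-)\subset v(\check\Delta^-)$, so $v=w$. Now Proposition \ref{own}, applied to $\Bun_B^w$ in $\CY_{\geq\eta}$, shows that $(u,y)$ is not bad. This is a contradiction.
\end{proof}

\section{Universal local acyclicity of extension sheaves}\label{s5}

We return to arbitrary $\sk$ and $G$, and to a stack $\CQ$ as in Section \ref{s2}.

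\subsection{Twisted setting}
Fix a line bundle $\mathscr L$ on $\CQ$ with a trivialization on $\CQ^\circ$, and a multiplicative local system $c$ on $\mathbb G_m$. The ratio of determinant line bundles used in \cite{Camp} and \cite{Y} is such a line bundle. Twisted sheaves are $(\mathbb G_m,c)$-equivariant sheaves on the complement of the zero section of $\mathscr L$. Over $\CQ^\circ$ they are the same as ordinary sheaves.

For a sheaf $\CA$ on $J\backslash G_D/H_D$, let $j^c_!(\CA)$ and $j^c_*(\CA)$ be the twisted extensions of $\rp^*\CA$ to $\CQ$. For perverse $\CA$ we also have the intermediate extension $j^c_{!*}(\CA)$, with the appropriate shift. We call all of these the \emph{twisted extension sheaves}. In a local trivialization of $\mathscr L$ they take the form
\begin{equation}\label{local}
j_?(\rp^*\CA\otimes\epsilon^*c),\qquad ?\in\{!,\,*,\,!*\},
\end{equation}
where $\epsilon$ is an invertible function on the locus without defect.

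Among them are the twisted $!$- and $*$-extensions $j^c_{!,\bO}$ and $j^c_{*,\bO}$ of the constant sheaf on $\rp^{-1}(\bO)$, for an orbit $\bO$. For $\Bun_B^w\subset\oBun_B'$ we write $j^c_{!,w}$ and $j^c_{*,w}$.

\begin{lem}\label{twist}
Let $F$ be a scheme of finite type, $F^\circ$ a smooth open subset, and $\CB$ a sheaf on $F^\circ$. Let $U\to S\times F$ be \'etale, with $S$ smooth. Let $j\colon U^\circ\to U$ be the preimage of $F^\circ$, and $\epsilon$ an invertible function on $U^\circ$. Then $j_?(\pr_F^*\CB\otimes\epsilon^*c)$ is ULA over $S$ for $?\in\{!,*\}$, and also for $?={!*}$ if $\CB$ is perverse.
\end{lem}

\begin{proof}
Finite pushforward preserves the ULA property and commutes with the three extensions. So we may replace $F$ by the normalization of the closure of $F^\circ$. The claim is \'etale local, and we work in the henselization at a point $(o,y)$ of $S\times F$.

Let $\epsilon_0$ be the restriction of $\epsilon$ to $\{o\}\times F^\circ$, and put $r=\epsilon/\pr_F^*\epsilon_0$. We show that $r$ extends to a unit. Each prime divisor in the boundary is the preimage of a prime divisor $F_1$ of the henselization of $F$, since the product of a unibranch germ with a smooth germ is unibranch. Let $\varpi$ be a uniformizer of $F$ along $F_1$. At the generic point of $\{o\}\times F_1$ the space is regular and the boundary is the smooth divisor $\varpi=0$. So there $r$ is a unit times $\varpi^k$. Restricting to $\{o\}\times F$, where $r=1$, gives $k=0$. Thus $r$ has zero divisor, and it is a unit by normality.

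On an \'etale neighborhood our sheaf is therefore $r^*c\otimes\pr_F^*\,j_?(\CB\otimes\epsilon_0^*c)$, with $r^*c$ lisse. Every sheaf on $F$ is ULA over $\Spec\sk$ (\cite[Corollaire 2.16]{D}; for D-modules this is immediate). The claim follows by base change.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $Y\to Z\to S$ be as in \eqref{test}, and let $y\in Y$. The twisting is arbitrary.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $y$ is unobstructed over $S$, then every twisted extension sheaf is ULA over $S$ at $y$.
\item Let $\operatorname{char}\sk=0$, and let $\CQ$ be $\oBun_P$ or $\tBun_P$ with any level structure. Suppose that $y$ lies in the closure of $Y^\circ$, which is automatic if $[G,G]$ is simply connected. Let $\bO$ be the relative position of $y^{\sat}$. Then $j^c_{!,\bO}$ is ULA over $S$ at $y$ if and only if $y$ is unobstructed over $S$.
\item Let $\operatorname{char}\sk=0$, $\CQ=\oBun_B'$ and $w\in W$. Suppose that $y$ lies over $\oBun_B^w$. Then $j^c_{!,w}$ is ULA over $S$ at $y$ if and only if $y$ is unobstructed over $S$. In particular, the largest open substack of $\oBun_B^w$ on which $j^c_{!,w}$ is ULA over $\Bun_G'$ is
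\[
\{y\in\oBun_B^w:\ \CH_y=0\}.
\]
\end{enumerate}
Parts {\upshape(2)} and {\upshape(3)} also hold for the $*$-extensions.
\end{thm}

\begin{proof}
(1). Pass to the common \'etale neighborhood given by Theorem \ref{triv}, and shrink it so that $\mathscr L$ is trivial. There $\rp^*\CA$ is pulled back from $Y_o^\circ$. Moreover $Y_o^\circ$ is smooth in a neighborhood of $y$, because $Y^\circ$ is smooth. Now apply Lemma \ref{twist} to \eqref{local}.

(2) and (3). The ``if'' parts follow from (1). For the converses we reduce to constructible sheaves over $\BC$, by the Lefschetz principle together with the comparison theorem or the Riemann--Hilbert correspondence. (The D-modules in question are regular holonomic.) Let $\CF$ be $j^c_{!,\bO}$, resp.\ $j^c_{!,w}$. By (R2) it suffices to prove
\begin{equation}\label{lower}
\CH_y\subset R_y(\CF).
\end{equation}
By Verdier duality and (R1), this also settles the $*$-extensions.

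Assume first that $[G,G]$ is simply connected. In case (2), \eqref{lower} is Proposition \ref{own}. In case (3), the embedding $\Bun_B^w\to\oBun_B'$ is affine, so a shift of $\CF$ is perverse. Its stalks have the same Euler characteristics as those of $\Delta_w$. So \eqref{lower} follows from (R3) and Proposition \ref{all}.

In general, choose a central extension $\widetilde G\to G$ by a torus such that $[\widetilde G,\widetilde G]$ is simply connected. Define $\widetilde\CQ$ using the preimages of $P$ and $J$. The map $\Bun_{\widetilde G}\to\Bun_G$ is smooth and surjective. Consider
\[
\rho\colon\widetilde\CQ\longrightarrow\CQ\underset{\Bun_G}{\times}\Bun_{\widetilde G}.
\]
It is an isomorphism over the locus without defect. It is proper, since in each degree the source is proper and the target is separated over $\Bun_{\widetilde G,\widetilde J}$. Its fibers have at most one point. Indeed, a point is determined by its saturation and its element of $F^\theta$, the defect divisor is determined by its image, and $\Gr_{\widetilde L}\to\Gr_L$ is injective on the points of each component. Finally, $\rho$ does not change $\CH_y$, because $\widetilde\fg/\widetilde\fp=\fg/\fp$.

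The pullback of $\CF$ is the direct image under $\rho$ of the corresponding sheaf for $\widetilde G$, twisted by the pullback of $\mathscr L$. So \eqref{lower} for $G$ follows from \eqref{lower} for $\widetilde G$ by (R1) and (R4).
\end{proof}

\begin{rem}
Over $\BC$, part (1) with $S=\BA^1$ and (R2) give the inclusion opposite to \eqref{lower}. Thus $R_y(j^c_{!,w})=\CH_y$ at every point of $\oBun_B^w$.
\end{rem}

\subsection{Degree and defect}

\begin{cor}\label{num}
Consider the Drinfeld cases, with any level structure along $D$. Let $\sP_P$ be the $P$-bundle of $y^{\sat}$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $H^1(X,(\fg/\fp)_{\sP_P}(-D))=0$, then all twisted extension sheaves are ULA over $\Bun_{G,J}$ at $y$.
\item Let $P=B$, and let $\nu$ be the degree of $\sP_B$. The hypothesis of {\upshape(1)} holds if $\langle\check\alpha,\nu\rangle>2g-2+\deg D$ for all $\check\alpha\in\check\Delta^-$. If only $\langle\check\alpha,\nu\rangle\geq g-1+\deg D$ for all $\check\alpha\in\check\Delta^-$, it holds whenever the $T$-bundle induced by $\sP_B$ lies in a certain dense open substack of $\Bun_T^\nu$.
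\item Let $\operatorname{char}\sk=0$, $\lambda\in\Lambda$ and $\mu\in\Lambda^{pos}$. For any $w$ and $c$, the sheaf $j^c_{!,w}$ is ULA over $\Bun_G'$ on all of $\oBun^{w,\lambda}_{B,\leq\mu}$ if and only if \eqref{cond} holds.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from \eqref{serre} and Theorem \ref{main}(1).

(2). The bundle $(\fg/\fb)_{\sP_B}(-D)$ is filtered by the line bundles $\check\alpha(\sP_T)(-D)$, $\check\alpha\in\check\Delta^-$. The group $H^1$ vanishes for every line bundle of degree greater than $2g-2$, and for a general line bundle of degree at least $g-1$. It remains to note that each map $\check\alpha\colon\Bun_T^\nu\to\mathrm{Pic}^{\langle\check\alpha,\nu\rangle}$ is surjective.

(3). A point of degree $\lambda$ and total defect $\mu'$ has $\nu=\lambda+\mu'$. So \eqref{cond} is sufficient by (2).

Suppose that \eqref{cond} fails for $\check\alpha$ and $\mu'$. Choose $\sP_T$ of degree $\lambda+\mu'$ with $H^1(X,\check\alpha(\sP_T)(-x))\neq0$. Take the induced $B$-bundle, let the Iwahori structure be its fiber at $x$, and add the defect $\mu'\cdot z$ with $z\neq x$. The resulting point $y$ is in the closure of $\Bun_B'$, since it lifts to $\widetilde G$. Near $y$, the locus of relative position at most $w$ is a bundle of Schubert varieties over $\oBun_B$, so $y\in\oBun^{w,\lambda}_{B,\leq\mu}$. Since the two reductions at $x$ agree, \eqref{serre} is an equality. Hence $\CH_y\neq0$, and Theorem \ref{main}(3) applies.
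\end{proof}

\subsection{The hypotheses of the converse}\label{limits}

\begin{rem}
Theorem \ref{main}(2) is false in positive characteristic. Take $G=\mathrm{SL}_2\times\mathrm{SL}_2$, $P=B$, $D=x$ and $g=1$, and let $J$ be the graph of the Frobenius. Then $J$ has an open orbit on $G/B$, and $\Lie J=\mathfrak{sl}_2\oplus0$.

Let $y\in\CQ^\circ$ be in open relative position, with both $\mathrm{SL}_2$-bundles reduced by a line subbundle $\mathscr M$ of degree $0$ such that $\mathscr M^2\not\simeq\CO$. Then $H^1(X,(\fg/\fb)_{\sP_B})=0$, so $\CQ\to\Bun_{G,J}$ is smooth at $y$. The sheaf $j^c_{!,\bO}$ is constant near $y$, hence ULA. But $\CH_y$ contains $H^0(X,\mathscr M^2(x))\neq0$, coming from the second factor.
\end{rem}

\begin{rem}
Theorem \ref{main}(3) does not extend to all parabolic subgroups. Take $G=\mathrm{GL}_3$ and $X=\BP^1$, and let $P$ be the stabilizer of a line. Let $y$ be given by the first summand $\mathscr M$ of $\mathscr E=\CO\oplus\CO\oplus\CO(-1)$, with the Iwahori structure $\mathscr M_x\subset E_2:=(\mathscr M\oplus\CO(-1))_x$.

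Here $(\fg/\fp)_{\sP_P}=\CO\oplus\CO(-1)$ has no $H^1$, and it has a section which moves $\mathscr M_x$ out of $E_2$. So both $\CQ^\circ$ and the divisor $\{\mathscr M_x\subset E_2\}$ are smooth over $\Bun_G'$ at $y$. The complement of this divisor is the open stratum, and the $!$-extension from it is therefore ULA at $y$. But $\CH_y=H^0(\BP^1,\CO(-1)\oplus\CO)\neq0$.
\end{rem}

\end{document}
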